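\documentclass[a4paper,11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\CD{{\mathcal{D}}}
\def\CG{{\mathcal{G}}}
\def\CH{{\mathcal{H}}}
\def\CK{{\mathcal{K}}}
\def\CN{{\mathcal{N}}}
\def\CO{{\mathcal{O}}}
\def\CP{{\mathcal{P}}}
\def\CR{{\mathcal{R}}}
\def\CS{{\mathcal{S}}}
\def\CU{{\mathcal{U}}}
\def\CY{{\mathcal{Y}}}
\def\uA{{\underline{A}}}
\def\uB{{\underline{B}}}
\def\uC{{\underline{C}}}
\def\uE{{\underline{E}}}
\def\uJ{{\underline{J}}}
\def\uR{{\underline{R}}}
\def\uS{{\underline{S}}}
\def\uT{{\underline{T}}}
\def\uV{{\underline{V}}}
\def\uX{{\underline{X}}}
\def\uZ{{\underline{Z}}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\fs{{\mathfrak{s}}}
\def\fL{{\mathfrak{L}}}
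\def\fM{{\mathfrak{M}}}
\newcommand{\eins}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large {\bf Characteristic Functions of Liftings\\[2mm] without Minimality}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

{\bf Abstract:} {\em We extend the classification of contractive liftings of a row contraction by characteristic functions beyond the reduced liftings. A lifting without a direct summand is determined by one multi-analytic operator, which in the reduced case is the known characteristic function. In general it is a bidiagonal matrix built from a sequence of free parameters, and these also give the defects and a functional model. The same method classifies all contractive liftings up to a row unitary summand. We determine exactly when the earlier characteristic function is sufficient. Finally we prove that for two or more operators no finite family of matrix-valued analytic functions, continuous in the lifting and covariant under rotations, is a complete invariant, even if all defects are finite.}

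\vspace{1cm}
\noindent {\bf keywords:} characteristic function, contractive lifting, row contraction, multi-analytic, colligation, Szeg\H{o} condition, Schur parameters, Cuntz algebra
\vspace{1cm}

\section*{Introduction}

Fix a row contraction $\uC=(C_1,\ldots,C_d)$ on a Hilbert space $\CH_C$. Its contractive liftings are the row contractions $\uE$ on spaces $\CH_E=\CH_C\oplus\CH_A$ which have the shape
\begin{align}\label{0.1}
E_i=\begin{pmatrix} C_i&0\\ B_i&A_i\end{pmatrix},\qquad i=1,\ldots,d.
\end{align}
Two of them are unitarily equivalent if they are intertwined by a unitary which fixes $\CH_C$ pointwise. We want to describe all equivalence classes.

In \cite{DG11} S.\,Dey and R.\,Gohm introduced the characteristic function of a lifting, a multi-analytic operator with symbol $\Theta_{C,E}:\CD_E\to\Gamma\otimes\CD_C$. They proved that it is a complete invariant for the liftings which they call reduced (Theorem 3.7 there). Together with K.J.\,Haria they showed in \cite{DGH15} that reduced means minimal, i.e., that $\CH_C$ generates $\CH_E$ as an invariant subspace, and that the reduced liftings correspond bijectively to the injective symbols. See \cite{BDHR23} for a treatment by colligations. This bijection leaves no injective symbols for other liftings. But the part of $\CH_E$ which is not reached from $\CH_C$ need not split off, and it carries further invariants already for $3\times3$ matrices, see \eqref{3.6}.

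A similar boundary appears for row contractions themselves. G.\,Popescu's characteristic function \cite{Po89b} and the recent model of R.T.W.\,Martin and J.\,Sampat \cite{MS26} cover the completely non-coisometric (c.n.c.) ones. The closest result beyond it is due to J.A.\,Ball and V.\,Vinnikov \cite{BV05a}. They classify completely non-unitary row contractions by the characteristic function together with a Cuntz weight, an infinite positive operator matrix of Hankel--Toeplitz type which has to extend the defect of the function; see also \cite{BV05b} for the construction of such weights. Combined with Proposition 3.1 of \cite{DG11} this yields an invariant for liftings too. So the mere existence of a complete invariant is not the issue. We ask for one which is again multi-analytic, which extends $\Theta_{C,E}$, and whose range is described by free parameters.

Call a lifting {\em connected} if $\CH_C$ generates $\CH_E$ as a {\em reducing} subspace. Every lifting is, in a unique way, the direct sum of a connected lifting and a row contraction which does not interact with $\uC$. Our main result (Theorem \ref{main}) attaches to every connected lifting a symbol $\Xi_{C,E}$ which is a complete invariant and which equals $\Theta_{C,E}$ in the reduced case. The symbols which occur are exactly the matrices
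\begin{align}\label{0.2}
\begin{pmatrix}
\Theta_0&0&0&\cdots\\
\uX_1^*\Psi_0& D_{X_1}\Theta_1&0&\cdots\\
0&\uX_2^*\Psi_1& D_{X_2}\Theta_2&\\
\vdots&&\ddots&\ddots
\end{pmatrix}.
\end{align}
Here the symbols $\Theta_n$ and the row contractions $\uX_n$ are chosen one after another, subject only to injectivity conditions, and $\Psi_n$ is determined by $\Theta_n$. Inequivalent choices give inequivalent liftings. The theorem of \cite{DGH15} is the case where the sequence stops after its first term.

Section 1 collects what we need about systems. This material is essentially known \cite{Po89b,BV05a,BBF07,DGH15}, and we prove it in the form used later. The core of the paper is Section 2, where we classify all connected contractive systems (Theorem \ref{systems}). The procedure is in the spirit of the Schur algorithm and of choice sequences \cite{FF90,CJ01}, and our model is a product of two block diagonal operators like a CMV matrix \cite{CMV03,Ar08}. The difference is that every second parameter is a whole multi-analytic operator and that the sequence describes what the transfer function does not see.

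In Section 3 we deduce the main result. We also show that $\Theta_{C,E}$ alone determines a connected lifting if and only if it satisfies the Szeg\H{o} condition (Corollary \ref{fibre}). In Section 4 we drop connectedness and classify all contractive liftings by such sequences together with a row unitary (Theorem \ref{all}). As in the theory of Sz.-Nagy and Foias \cite{NF70}, this last summand is not classified further. For $\CH_C=\{0\}$ the theorem replaces the Cuntz weight of \cite{BV05a} by free parameters.

If $d$ and the defects are finite then all terms of our sequences are matrix-valued, but there may be infinitely many of them. It is natural to hope that finitely many matrix-valued functions would do, as they do for $d=1$ and for reduced liftings. In Section 5 we prove that for $2\le d<\infty$ this is impossible for any continuous construction which is covariant under rotations (Theorem \ref{nogo}).

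\section{Systems and their Symbols}

In this section we fix notation and describe controllable systems by symbols.

Hilbert spaces are separable and may be zero, subspaces are closed, and $1\le d\le\infty$. We write $\CH^d$ for the sum of $d$ copies of $\CH$ and $w^{(d)}$ for the diagonal action of an operator $w$ on it. For a word $\alpha$ in the letters $1,\ldots,d$ we put $A_\alpha=A_{\alpha_1}\cdots A_{\alpha_n}$ and $A_\alpha^*=(A_\alpha)^*$. The full Fock space $\Gamma$ has the orthonormal basis $(e_\alpha)$, with $e_0$ belonging to the empty word. By $L_i$ we denote the left creation operators on any space $\Gamma\otimes\CU$, and a constant operator $w$ also stands for $\eins\otimes w$. A {\em symbol} is an operator $\Theta:\CY\to\Gamma\otimes\CU$ such that $M_\Theta(e_\alpha\otimes y):=L_\alpha\Theta y$ defines a contraction.

For a contraction $T:\CK_1\to\CK_2$ let $D_T=(\eins-T^*T)^{1/2}$ and $D_{*,T}=(\eins-TT^*)^{1/2}$, with closed ranges $\CD_T$ and $\CD_{*,T}$. The {\em Julia operator}
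\begin{align}\label{1.1}
\begin{pmatrix}T&D_{*,T}\\ D_T&-T^*\end{pmatrix}:\ \CK_1\oplus\CD_{*,T}\to\CK_2\oplus\CD_T
\end{align}
is unitary. We use Douglas' lemma \cite{Do66} and its adjoint in the following form. If $R^*R\le S^*S$ and $S$ has dense range, then $R=TS$ for a unique contraction $T$. If moreover $R^*R=S^*S$ and $R$ has dense range, then $T$ is unitary.

\begin{defn}
A system of type $(\CU,\CY)$ with state space $\CH$ is a contraction
\[
\Sigma=\begin{pmatrix}F&\uJ\\ G&\uA\end{pmatrix}:\ \CU\oplus\CH^d\to\CY\oplus\CH .
\]
It is controllable if $\CH=\bigvee_\alpha A_\alpha G\,\CU$. It is connected if no proper subspace of $\CH$ reduces all $A_i$ and contains $G\,\CU$ and all $J_i^*\CY$. An isomorphism from $\Sigma$ to $\Sigma'$ over $(u,w)$ is a triple $(u,w,\phi)$ of unitaries with $(w\oplus\phi)\Sigma=\Sigma'(u\oplus\phi^{(d)})$. It is an equivalence if $u$ and $w$ are identities.
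\end{defn}

Splitting off the smallest reducing subspace which contains $G\,\CU$ and the $J_i^*\CY$, we obtain a unique decomposition
\begin{align}\label{1.2}
\Sigma=\Sigma^c\oplus\uT
\end{align}
into a connected system and a row contraction. Isomorphisms respect it.

A {\em completion} of $\Sigma$ is an isometric system $\tilde\Sigma$ of type $(\CU,\CY\oplus\CD)$ such that $P_{\CY\oplus\CH}\tilde\Sigma=\Sigma$ and $P_\CD\tilde\Sigma$ has dense range. Adding the row $D_\Sigma$ to $\Sigma$ gives one, with $\CD=\CD_\Sigma$. By Douglas' lemma every isomorphism $(u,w,\phi)$ of systems extends to an isomorphism $(u,w\oplus v,\phi)$ of given completions.

The {\em symbol of an isometric system} is
\begin{align}\label{1.3}
\Theta y=e_0\otimes F^*y+\sum_{j,\alpha}e_j\otimes e_\alpha\otimes G^*A_\alpha^*J_j^*y,\qquad y\in\CY .
\end{align}
Proposition \ref{real} below justifies the name. Systems which are isomorphic over $(u,w)$ have symbols with $u\Theta=\Theta'w$.

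Now start with a symbol $\Theta:\CY\to\Gamma\otimes\CU$. Put $\Delta=(\eins-M_\Theta^*M_\Theta)^{1/2}$ and $\CR=\overline{\Delta(\Gamma\otimes\CY)}$. Because $L_i^*\Delta^2L_j=\delta_{ij}\Delta^2$, the formula $Y_i\Delta x=\Delta L_ix$ defines a row isometry on $\CR$. On $\hat\CH=(\Gamma\otimes\CU)\oplus\CR$ let $V_i=L_i\oplus Y_i$. The isometry $Wx=M_\Theta x\oplus\Delta x$ satisfies $WL_i=V_iW$. We define
\begin{align}\label{1.4}
\CH_\Theta=\hat\CH\ominus W(\Gamma\otimes\CY),\qquad
\CS_\Theta=\CR\ominus\bigoplus_iY_i\CR .
\end{align}
The equation $\CS_\Theta=\{0\}$ is known as the {\em Szeg\H{o} condition} \cite{Po89b,DGH15}. Note that $\dim\CS_\Theta\le\dim\CY$, since $\Delta(e_0\otimes\CY)$ and the $Y_i\CR$ span $\CR$. Computing the complement of $\bigoplus_iV_iW(\Gamma\otimes\CY)$ in $\hat\CH$ in two ways gives
\[
(e_0\otimes\CU)\oplus\CS_\Theta\oplus\bigoplus_iV_i\CH_\Theta=W(e_0\otimes\CY)\oplus\CH_\Theta .
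\]
Hence there is a unitary system $U_\Theta$ of type $(\CU\oplus\CS_\Theta,\CY)$ on $\CH_\Theta$ with
\begin{align}\label{1.5}
U_\Theta(a\oplus b\oplus(h_i))=y\oplus h\quad\Leftrightarrow\quad
e_0\otimes a+b+\sum_iV_ih_i=W(e_0\otimes y)+h .
\end{align}
Let $\Sigma_\Theta$ be its restriction to $\CU\oplus\CH_\Theta^d$, an isometric system of type $(\CU,\CY)$.

If $u\Theta=\Theta'w$ with unitaries $u,w$, then $u\oplus w|_\CR$ carries all these objects to those of $\Theta'$. It restricts to unitaries $\phi:\CH_\Theta\to\CH_{\Theta'}$ and $s:\CS_\Theta\to\CS_{\Theta'}$, which we call {\em induced}, and $(u\oplus s,w,\phi)$ is an isomorphism from $U_\Theta$ to $U_{\Theta'}$.

\begin{prop}\label{real}
\begin{itemize}
\item[(a)] $\Sigma_\Theta$ is controllable and has the symbol $\Theta$. The symbol of $U_\Theta$ is the column with entries $\Theta$ and
\begin{align}\label{1.6}
\Psi_\Theta:\CY\to\Gamma\otimes\CS_\Theta,\qquad
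\Psi_\Theta y=\sum_\alpha e_\alpha\otimes P_{\CS_\Theta}Y_\alpha^*\Delta(e_0\otimes y).
\end{align}
\item[(b)] For every isometric system $\Sigma$ formula \eqref{1.3} defines a symbol $\Theta$. If $\Sigma$ is controllable then it is equivalent to $\Sigma_\Theta$.
\end{itemize}
\end{prop}

For $d=1$ the function $\Psi_\Theta$ is the largest outer minorant of $\Delta^2$, familiar from Chapter V of \cite{NF70}.

\begin{proof}
(a) Let $P$ be the projection onto $(e_0\otimes\CU)\oplus\CS_\Theta$. By \eqref{1.5} the entries of $U_\Theta^*$ are given by $A_i^*h=V_i^*h$, $G^*h=Ph$, $J_i^*y=V_i^*W(e_0\otimes y)$ and $F^*y=PW(e_0\otimes y)$. So the coefficient of $e_\alpha$ in \eqref{1.3} is $PV_\alpha^*W(e_0\otimes y)$, which gives both symbols. If $h\in\CH_\Theta$ is orthogonal to all $A_\alpha G\,\CU$, then its component in $\Gamma\otimes\CU$ vanishes. Then $h\in\CR$, and $h\perp Wx$ means $h\perp\Delta x$ for all $x$. Hence $h=0$.

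(b) On $\CH\oplus(\Gamma\otimes\CY)$ define
\begin{align}\label{1.7}
V_i'(h\oplus x)=A_ih\oplus(e_0\otimes J_ih+L_ix),\qquad \iota a=Ga\oplus(e_0\otimes Fa).
\end{align}
Since $\Sigma$ is isometric, $\iota$ and the $V_i'$ are isometries with mutually orthogonal ranges. So $\hat\iota(e_\alpha\otimes a):=V'_\alpha\iota a$ defines an isometry which intertwines $L_i$ with $V_i'$ and $L_i^*$ with $V_i'^*$. Its adjoint is $k\mapsto\sum_\alpha e_\alpha\otimes\iota^*V_\alpha'^*k$. Therefore
\begin{align}\label{1.8}
\hat\iota^{\,*}|_{\Gamma\otimes\CY}=M_\Theta,\qquad
\hat\iota^{\,*}h=\sum_\alpha e_\alpha\otimes G^*A_\alpha^*h\quad(h\in\CH),
\end{align}
with $\Theta$ as in \eqref{1.3}. Thus $\Theta$ is a symbol. If $\Sigma$ is controllable then $\hat\iota^{\,*}$ is injective on $\CH$, so the vectors $\hat\iota z+x$ with $z\in\Gamma\otimes\CU$, $x\in\Gamma\otimes\CY$ are dense. We have $\|\hat\iota z+x\|^2=\|z+M_\Theta x\|^2+\|\Delta x\|^2$. Hence $\hat\iota z+x\mapsto(z+M_\Theta x)\oplus\Delta x$ extends to a unitary onto $\hat\CH$. It intertwines $V_i'$ with $V_i$, sends $\iota a$ to $e_0\otimes a$ and $x$ to $Wx$, and so maps $\CH$ onto $\CH_\Theta$. Comparison of \eqref{1.7} with \eqref{1.5} shows that its restriction to $\CH$ is an equivalence.
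\end{proof}

To pass to contractive systems, consider a symbol $\Theta:\CY\oplus\CD\to\Gamma\otimes\CU$ which is injective on $\CD$. Omitting the output $\CD$ we obtain a coisometry
\begin{align}\label{1.9}
P_{\CY\oplus\CH_\Theta}U_\Theta=(\Sigma_\Theta^\circ\ \ \sigma_\Theta):\ (\CU\oplus\CH_\Theta^d)\oplus\CS_\Theta\to\CY\oplus\CH_\Theta .
\end{align}
So $\Sigma_\Theta^\circ$ is a controllable system of type $(\CU,\CY)$, and $\sigma_\Theta\sigma_\Theta^*=\eins-\Sigma_\Theta^\circ\Sigma_\Theta^{\circ*}$.

\begin{lem}\label{contr}
\begin{itemize}
\item[(a)] $\Sigma_\Theta$ is a completion of $\Sigma_\Theta^\circ$, and $\sigma_\Theta$ is injective.
\item[(b)] Every controllable system is equivalent to some $\Sigma_\Theta^\circ$.
\item[(c)] If $(u,w,\phi)$ is an isomorphism from $\Sigma_\Theta^\circ$ to $\Sigma_{\Theta'}^\circ$, then $u\Theta=\Theta'(w\oplus v)$ for a unitary $v$, and the induced unitary $s$ satisfies $\sigma_{\Theta'}s=(w\oplus\phi)\sigma_\Theta$.
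\end{itemize}
\end{lem}

\begin{proof}
For a controllable isometric system of type $(\CU,\CY\oplus\CD)$ and $\delta\in\CD$, formula \eqref{1.3} shows that the symbol annihilates $\delta$ if and only if $F^*\delta=0$ and $\uJ^*\delta=0$. So the symbol is injective on $\CD$ if and only if the $\CD$-row of the system has dense range. This proves the first part of (a). Applied to a completion it gives (b), by Proposition \ref{real}(b). If $\sigma_\Theta b=0$ then $\delta=U_\Theta b$ lies in $\CD$ and $\Sigma_\Theta^*\delta=0$. Hence $\delta=0$ and $b=0$.

For (c), extend the isomorphism to the completions. This gives $v$. The induced unitary from $\CH_\Theta$ to $\CH_{\Theta'}$ equals $\phi$, because both send $A_\alpha Ga$ to $A'_\alpha G'ua$. Hence $(u\oplus s,w\oplus v,\phi)$ is an isomorphism from $U_\Theta$ to $U_{\Theta'}$, and the last formula follows.
\end{proof}

\section{Characteristic Sequences}

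In this section we classify all connected systems. The idea is that the rest of a system can be attached to its controllable part only through the space $\CS_\Theta$. The attachment is described by a row contraction, and what remains after it is again a system.

A {\em link} into a Hilbert space $\CS$ is a contraction $\uX=(X_1,\ldots,X_d):\CN^d\to\CS$ with $\bigcap_i\ker X_i=\{0\}$. Equivalently, the ranges of the $X_i^*$ span $\CN$.

\begin{defn}
A characteristic sequence of type $(\CU,\CY)$ is a sequence
\[
\fs=(\Theta_0,\uX_1,\Theta_1,\uX_2,\ldots)
\]
such that, with $\CU_0=\CU$ and $\CN_0=\CY$, for all $n\ge0$
\begin{itemize}
\item[(a)] $\Theta_n:\CN_n\oplus\CD_n\to\Gamma\otimes\CU_n$ is a symbol which is injective on $\CD_n$,
\item[(b)] $\uX_{n+1}:\CN_{n+1}^d\to\CS_n:=\CS_{\Theta_n}$ is a link, and $\CU_{n+1}:=\CD_{X_{n+1}}$.
\end{itemize}
The Hilbert spaces $\CD_n$ and $\CN_{n+1}$ are part of the choice.
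\end{defn}

Earlier terms only prescribe the spaces for later ones, and every initial segment can be continued. If $\CN_n=\{0\}$ for some $n\ge1$ then all later spaces are zero and we say that the sequence stops.

Two sequences $\fs,\fs'$ are {\em isomorphic over} $(u_0,w_0)$ if there are unitaries $v_n:\CD_n\to\CD_n'$ and $w_{n+1}:\CN_{n+1}\to\CN_{n+1}'$ such that for all $n\ge0$
\begin{align}\label{2.1}
u_n\Theta_n=\Theta_n'(w_n\oplus v_n),\qquad s_n\uX_{n+1}=\uX_{n+1}'w_{n+1}^{(d)} .
\end{align}
Here $s_n:\CS_n\to\CS_n'$ is induced by the first equation. The second one implies $w_{n+1}^{(d)}D_{X_{n+1}}=D_{X'_{n+1}}w_{n+1}^{(d)}$, and $u_{n+1}:\CU_{n+1}\to\CU_{n+1}'$ is the restriction of $w_{n+1}^{(d)}$. If $u_0$ and $w_0$ are identities we call the sequences {\em equivalent}. By the injectivity conditions $v_n$ and $w_{n+1}$ are unique if they exist, so equivalence can be tested term by term.

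We now construct a functional model. Write $\CH_n,\Sigma_n,\sigma_n,\Psi_n$ for $\CH_{\Theta_n},\Sigma_{\Theta_n}^\circ,\sigma_{\Theta_n},\Psi_{\Theta_n}$ and put
\[
\CH_\fs=\CH_0\oplus\CN_1\oplus\CH_1\oplus\CN_2\oplus\CH_2\oplus\cdots .
\]
For $a\in\CU$ and $\eta_n\in\CN_n^d$ let $a_0=a$ and $a_n=D_{X_n}\eta_n\in\CU_n$. Then
\[
m(a,\eta_1,\eta_2,\ldots)=\bigoplus_{n\ge0}\,(a_n\oplus\uX_{n+1}\eta_{n+1})\ \in\ \bigoplus_{n\ge0}(\CU_n\oplus\CS_n)
\]
defines an isometry. With $\eins$ the identity of $\bigoplus_n\CH_n^d$ we obtain an isometry
\begin{align}\label{2.2}
\tilde\Sigma_\fs=\Big(\bigoplus_{n\ge0}U_{\Theta_n}\Big)(m\oplus\eins):\
\CU\oplus\CH_\fs^d\to\Big(\CY\oplus\bigoplus_{n\ge0}\CD_n\Big)\oplus\CH_\fs .
\end{align}
Omitting the outputs $\CD_n$ gives a system $\Sigma_\fs$ of type $(\CU,\CY)$ on $\CH_\fs$. For $h_n\in\CH_n^d$ the component of $\Sigma_\fs(a,h_0,\eta_1,h_1,\ldots)$ in $\CN_n\oplus\CH_n$ is
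\begin{align}\label{2.3}
\Sigma_n(a_n\oplus h_n)+\sigma_n\uX_{n+1}\eta_{n+1},\qquad n\ge0 .
\end{align}

The summands of $\CH_\fs$ can be recovered from the system. For any system define $\CK_0=\bigvee_\alpha A_\alpha G\,\CU$ and
\begin{align}\label{2.4}
\CK_n^+=\CK_n\vee\bigvee_i\big(A_i^*\CK_n+J_i^*\CY\big),\qquad
\CK_{n+1}=\bigvee_\alpha A_\alpha\CK_n^+ .
\end{align}

\begin{lem}\label{flag}
For $\Sigma_\fs$ we have $\CK_n=\CH_0\oplus\CN_1\oplus\cdots\oplus\CN_n\oplus\CH_n$ and $\CK_n^+=\CK_n\oplus\CN_{n+1}$.
\end{lem}

\begin{proof}
By \eqref{2.3} the spaces proposed for $\CK_n$ are invariant for $\uA$. The formula for $\CK_0$ holds because $\Sigma_0$ is controllable. Assume the formula for $\CK_n$. By \eqref{2.3} the block of $\Sigma_\fs$ from $(\CK_n^\perp)^d$ to $\CY\oplus\CK_n$ is $\sigma_n\uX_{n+1}P_{\CN_{n+1}^d}$. Hence $\CK_n^+\ominus\CK_n$ is spanned by the ranges of the operators $X_{n+1,i}^*\,\sigma_n^*$. As $\sigma_n^*$ has dense range and $\uX_{n+1}$ is a link, this span is $\CN_{n+1}$.

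It follows that $\CK_{n+1}=\CK_n^+\oplus\CK$ with $\CK\subset\CH_{n+1}$. Let $G'$ and $\uA'$ be the lower entries of $\Sigma_{n+1}$. For $\eta\in\CN_{n+1}^d$ and $h\in\CH_{n+1}^d$ we have $P_{\CH_{n+1}}\uA(\eta\oplus h)=G'D_{X_{n+1}}\eta+\uA'h$. So $\CK$ contains $G'\,\CU_{n+1}$ and is invariant for $\uA'$. By controllability $\CK=\CH_{n+1}$.
\end{proof}

\begin{thm}\label{systems}
\begin{itemize}
\item[(a)] $\Sigma_\fs$ is connected, and every connected system is equivalent to some $\Sigma_\fs$.
\item[(b)] $\Sigma_\fs$ and $\Sigma_{\fs'}$ are isomorphic over $(u_0,w_0)$ if and only if $\fs$ and $\fs'$ are.
\item[(c)] $\tilde\Sigma_\fs$ is a completion of $\Sigma_\fs$. Its symbol is $\Theta_0$, extended by zero to $\bigoplus_{n\ge1}\CD_n$.
\item[(d)] $\dim\CD_{\Sigma_\fs}=\sum_{n\ge0}\dim\CD_n$ and $\dim\CD_{*,\Sigma_\fs}=\sum_{n\ge1}\dim\CD_{*,X_n}$.
\end{itemize}
\end{thm}

\begin{proof}
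(a) A reducing subspace which contains $G\,\CU$ and the $J_i^*\CY$ contains all $\CK_n$. So $\Sigma_\fs$ is connected by Lemma \ref{flag}.

Now let $\Sigma$ be any system on $\CH$. It maps $\CU\oplus\CK_0^d$ into $\CY\oplus\CK_0$, and this restriction is controllable. By Lemma \ref{contr}(b) we may identify it with $\Sigma_0=\Sigma_{\Theta_0}^\circ$ for a suitable $\Theta_0$, so that $\CK_0=\CH_0$. With respect to $\CH=\CH_0\oplus\CH_0^\perp$ write
\[
\Sigma=\begin{pmatrix}\Sigma_0&\uZ\\ 0&\uT\end{pmatrix}.
\]
The inequality $\Sigma\Sigma^*\le\eins$ says that
\[
\begin{pmatrix}\uZ\\ \uT\end{pmatrix}\begin{pmatrix}\uZ\\ \uT\end{pmatrix}^*\le
\begin{pmatrix}\sigma_0\sigma_0^*&0\\ 0&\eins\end{pmatrix}.
\]
By Douglas' lemma $\uZ=\sigma_0\uX$ for some $\uX:(\CH_0^\perp)^d\to\CS_0$ with $\uX^*\uX+\uT^*\uT\le\eins$. Let $\CN_1=\bigvee_iX_i^*\CS_0$ and $\CH^{[1]}=\CH_0^\perp\ominus\CN_1$. Then $\uX$ vanishes on $(\CH^{[1]})^d$, and its restriction $\uX_1$ to $\CN_1^d$ is a link. Now $\uT^*\uT\le D_{X_1}^2\oplus\eins$. So $\uT=\Sigma^{[1]}(D_{X_1}\oplus\eins)$ for a system $\Sigma^{[1]}$ of type $(\CD_{X_1},\CN_1)$ on $\CH^{[1]}$.

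We repeat this step with $\Sigma^{[1]}$, and so on. This produces a characteristic sequence $\fs$ and systems $\Sigma^{[n]}$ on spaces $\CH^{[n]}=\CH_n\oplus\CN_{n+1}\oplus\CH^{[n+1]}$, starting from $\Sigma^{[0]}=\Sigma$, such that
\begin{align*}
&\Sigma^{[n]}(a_n,h_n,\eta_{n+1},k)\\
&\qquad=\big[\Sigma_n(a_n\oplus h_n)+\sigma_n\uX_{n+1}\eta_{n+1}\big]\oplus\Sigma^{[n+1]}(D_{X_{n+1}}\eta_{n+1}\oplus k)
\end{align*}
for $k\in(\CH^{[n+1]})^d$. Thus $\CH=\CH_\fs\oplus\CH_\infty$ with $\CH_\infty=\bigcap_n\CH^{[n]}$. The recursion shows that $\Sigma$ agrees with \eqref{2.3} on vectors of $\CU\oplus\CH_\fs^d$ with finitely many nonzero components, hence on all of this space. For $k\in\CH_\infty^d$ it shows that $\Sigma k=\Sigma^{[n]}k\in\CN_n\oplus\CH^{[n]}\subset\CH^{[n-1]}$ for all $n\ge1$. So $\Sigma k\in\CH_\infty$. Therefore $\Sigma$ is the direct sum of $\Sigma_\fs$ and a row contraction on $\CH_\infty$. If $\Sigma$ is connected then $\CH_\infty=\{0\}$.

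(b) Assume \eqref{2.1} and let $\phi_n:\CH_n\to\CH_n'$ be the induced unitaries. Then $\phi=\phi_0\oplus w_1\oplus\phi_1\oplus\cdots$ gives an isomorphism, by \eqref{2.3}.

Conversely let $(u_0,w_0,\phi)$ be an isomorphism. It preserves the spaces \eqref{2.4}. So by Lemma \ref{flag} we have $\phi=\phi_0\oplus w_1\oplus\phi_1\oplus\cdots$ with unitaries $\phi_n:\CH_n\to\CH_n'$ and $w_n:\CN_n\to\CN_n'$. Clearly $(u_0,w_0,\phi_0)$ is an isomorphism from $\Sigma_0$ to $\Sigma_0'$. Suppose that $(u_n,w_n,\phi_n)$ is an isomorphism from $\Sigma_n$ to $\Sigma_n'$. Lemma \ref{contr}(c) provides $v_n$ and $s_n$ satisfying the first equation in \eqref{2.1}. Comparing the blocks from $\CN_{n+1}^d$ to $\CN_n\oplus\CH_n$ we find
\[
\sigma_n's_n\uX_{n+1}=(w_n\oplus\phi_n)\sigma_n\uX_{n+1}=\sigma_n'\uX_{n+1}'w_{n+1}^{(d)} .
\]
Since $\sigma_n'$ is injective, the second equation in \eqref{2.1} follows and $u_{n+1}$ is defined. The block from $\CN_{n+1}^d\oplus\CH_{n+1}^d$ to $\CN_{n+1}\oplus\CH_{n+1}$ is $\Sigma_{n+1}(D_{X_{n+1}}\oplus\eins)$, and the range of $D_{X_{n+1}}$ is dense in $\CU_{n+1}$. Hence $(u_{n+1},w_{n+1},\phi_{n+1})$ is an isomorphism from $\Sigma_{n+1}$ to $\Sigma_{n+1}'$, and the induction continues.

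(c) Let $\delta=\bigoplus_n\delta_n$ with $\delta_n\in\CD_n$ satisfy $\tilde\Sigma_\fs^*\delta=0$. We have to show that $\delta=0$. Write $U_{\Theta_n}^*\delta_n=a_n\oplus b_n\oplus h_n$. By \eqref{2.2},
\[
a_0=0,\qquad h_n=0,\qquad D_{X_{n+1}}a_{n+1}+\uX_{n+1}^*b_n=0\qquad(n\ge0).
\]
If $a_n=0$ then $\Sigma_{\Theta_n}^*\delta_n=0$, so $\delta_n=0$ by Lemma \ref{contr}(a). Then $b_n=0$ and hence $a_{n+1}=0$. By induction $\delta=0$. The adjoints $F$ and $J_jA_\alpha G$ of the coefficients in \eqref{1.3} only involve the restriction of a system to $\CU\oplus\CK_0^d$. For $\tilde\Sigma_\fs$ this restriction is $\Sigma_{\Theta_0}$, which gives the symbol.

(d) The first formula follows from (c). For the second write $\Sigma_\fs=Q(m\oplus\eins)$ with the coisometry $Q=\bigoplus_n(\Sigma_n\ \ \sigma_n)$. Define $m_*$ on $\bigoplus_{n\ge1}\CD_{*,X_n}$ by sending $\xi_n$ to $D_{*,X_n}\xi_n\oplus(-\uX_n^*\xi_n)\in\CS_{n-1}\oplus\CU_n$. By \eqref{1.1} we have $mm^*+m_*m_*^*=\eins$, and therefore $\eins-\Sigma_\fs\Sigma_\fs^*=(Qm_*)(Qm_*)^*$. The component of $Qm_*\xi$ in $\CN_n\oplus\CH_n$ is
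\[
\sigma_nD_{*,X_{n+1}}\xi_{n+1}-\Sigma_n(\uX_n^*\xi_n\oplus0),
\]
where the second term is absent for $n=0$. Induction shows that $Qm_*$ is injective. So its closed range $\CD_{*,\Sigma_\fs}$ has the dimension of its domain.
\end{proof}

\section{Characteristic Functions of Connected Liftings}

We return to liftings of a fixed row contraction $\uC$. A lifting \eqref{0.1} is contractive if and only if $(\uB\ \ \uA)^*(\uB\ \ \uA)\le D_C^2\oplus\eins$. By Douglas' lemma this means that $\uB=GD_C$ for a unique system
\begin{align}\label{3.1}
\Sigma_E=(G\ \ \uA):\ \CD_C\oplus\CH_A^d\to\CH_A
\end{align}
of type $(\CD_C,\{0\})$. In the notation of \cite{DG11} we have $G=D_{*,A}\gamma^*$. Two liftings are unitarily equivalent if and only if their systems are equivalent. A subspace $\CH_C\oplus\CK$ is invariant (reducing) for $\uE$ if and only if $\CK$ contains $G\,\CD_C$ and is invariant (reducing) for $\uA$. Hence $\uE$ is connected if and only if $\Sigma_E$ is connected. By Lemma 3.5 of \cite{DG11}, $\uE$ is reduced if and only if $\Sigma_E$ is controllable.

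From $\eins-\uE^*\uE=(D_C\oplus\eins)D_{\Sigma_E}^2(D_C\oplus\eins)$ we get an identification of $\CD_E$ with $\CD_{\Sigma_E}$, and so a completion $\tilde\Sigma_E$ of type $(\CD_C,\CD_E)$.

\begin{lem}\label{dict}
The symbol of $\tilde\Sigma_E$ is the characteristic function $\Theta_{C,E}$ of \cite{DG11,DGH15}. Further $\dim\CD_{*,E}=\dim\CD_{*,C}+\dim\CD_{*,\Sigma_E}$.
\end{lem}

\begin{proof}
Let $\uV^E$ be the minimal isometric dilation of $\uE$ in its Sch\"affer form on $\CH_E\oplus(\Gamma\otimes\CD_E)$, see \cite{Po89a}. By definition the multi-analytic operator with symbol $\Theta_{C,E}$ is the restriction to $\Gamma\otimes\CD_E$ of the adjoint of the isometry $e_\alpha\otimes D_Ch\mapsto V_\alpha^E(\uV^E-\uC)h$, where $h\in\CH_C^d$. Apply \eqref{1.7} to $\tilde\Sigma_E$. Then $V_i'$ is the restriction of $V_i^E$ to $\CH_A\oplus(\Gamma\otimes\CD_E)$, and $(\uV^E-\uC)h=\uB h\oplus(e_0\otimes D_Eh)=\iota D_Ch$. So this isometry is $\hat\iota$, and the first claim is \eqref{1.8}.

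The Julia operator of $\uC$ gives $\eins-\uE\,\uE^*=NN^*$ with
\[
N(\xi\oplus\zeta)=D_{*,C}\xi\oplus(D_{*,\Sigma_E}\zeta-G\uC^*\xi),\qquad \xi\in\CD_{*,C},\ \zeta\in\CD_{*,\Sigma_E}.
\]
As $N$ is injective the second claim follows.
\end{proof}

For a connected lifting form the spaces \eqref{2.4} of $\Sigma_E$ and put
\[
\CN_E=\bigoplus_{n\ge0}(\CK_n^+\ominus\CK_n)\subset\CH_A .
\]
We now count $\CN_E^d$ among the inputs and $\CN_E$ among the outputs. Then the same operator $\tilde\Sigma_E$ becomes an isometric system of type $(\CD_C\oplus\CN_E^d,\ \CN_E\oplus\CD_E)$ with state space $\CH_A\ominus\CN_E$. We call it the {\em opened system}.

\begin{defn}
The total characteristic function of a connected lifting $\uE$ is the symbol
\begin{align}\label{3.2}
\Xi_{C,E}:\ \CN_E\oplus\CD_E\to\Gamma\otimes(\CD_C\oplus\CN_E^d)
\end{align}
of the opened system. Two symbols $\Xi,\Xi'$ of this shape are equivalent if
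\begin{align}\label{3.3}
(\eins\oplus w^{(d)})\,\Xi=\Xi'(w\oplus v)
\end{align}
for unitaries $w:\CN\to\CN'$ and $v:\CD\to\CD'$.
\end{defn}

For $\CN=\{0\}$ this is the equivalence used in \cite{DG11,DGH15}. For a characteristic sequence $\fs$ of type $(\CD_C,\{0\})$ let
\[
\Xi_\fs:\ \bigoplus_{n\ge0}(\CN_n\oplus\CD_n)\to\Gamma\otimes\Big(\CD_C\oplus\bigoplus_{n\ge1}\CN_n^d\Big)
\]
be the matrix \eqref{0.2}, and let $\uE_\fs$ be the lifting on $\CH_C\oplus\CH_\fs$ whose system is $\Sigma_\fs$.

\begin{thm}\label{main}
Let $\uC$ be a row contraction. Two connected liftings of $\uC$ are unitarily equivalent if and only if their total characteristic functions are equivalent. The assignments $\fs\mapsto\uE_\fs$ and $\uE\mapsto\Xi_{C,E}$ give one-to-one correspondences between
\begin{itemize}
\item[(a)] equivalence classes of characteristic sequences $\fs$ of type $(\CD_C,\{0\})$,
\item[(b)] unitary equivalence classes of connected contractive liftings $\uE$ of $\uC$,
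\item[(c)] equivalence classes of the symbols $\Xi_\fs$.
\end{itemize}
If $\uE$ corresponds to $\fs$ then
\begin{align}\label{3.4}
\dim\CD_E=\sum_{n\ge0}\dim\CD_n,\qquad
\dim\CD_{*,E}=\dim\CD_{*,C}+\sum_{n\ge1}\dim\CD_{*,X_n},
\end{align}
and $\Theta_{C,E}$ is equivalent to $\Theta_0$ extended by zero to $\bigoplus_{n\ge1}\CD_n$. The lifting is reduced if and only if $\CN_E=\{0\}$, and in this case $\Xi_{C,E}=\Theta_{C,E}$.
\end{thm}

\begin{proof}
The correspondence between (a) and (b), the formulas \eqref{3.4} and the description of $\Theta_{C,E}$ follow from Theorem \ref{systems} and Lemma \ref{dict}. Since $\Sigma_E$ is connected, $\CK_0^+=\CK_0$ holds if and only if $\CK_0=\CH_A$. This proves the last sentence.

An equivalence $\phi$ of $\Sigma_E$ with $\Sigma_{E'}$ maps $\CN_E$ onto $\CN_{E'}$ and extends to an isomorphism $(\eins,v,\phi)$ of the completions. With $w=\phi|_{\CN_E}$ the opened systems are then isomorphic over $(\eins\oplus w^{(d)},w\oplus v)$. This gives \eqref{3.3}.

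Next let $\uE=\uE_\fs$. By Lemma \ref{flag} we have $\CN_E=\bigoplus_{n\ge1}\CN_n$. By Theorem \ref{systems}(c) we may take $\tilde\Sigma_\fs$ as the completion. So the opened system is \eqref{2.2}, regarded as a system with state space $\bigoplus_n\CH_n$. It is the direct sum of the systems $U_{\Theta_n}$, preceded by the isometry $m$ on the inputs. By \eqref{1.3} and Proposition \ref{real}(a) its symbol is
\begin{align}\label{3.5}
m^*\bigoplus_{n\ge0}\begin{pmatrix}\Theta_n\\ \Psi_n\end{pmatrix}=\Xi_\fs .
\end{align}
We claim that the opened system is controllable. Its state operator is the direct sum of the state operators of the $\Sigma_n$. The inputs from $\CD_C$ generate $\CH_0$. An input $\eta\in\CN_n^d$ produces a vector of $\CH_{n-1}\oplus\CH_n$ whose second component is the one produced in $\Sigma_n$ by the input $D_{X_n}\eta$. As $\Sigma_n$ is controllable, induction shows that every $\CH_n$ is generated. This proves the claim, for $\uE_\fs$ and hence for every connected lifting.

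Finally suppose that $\Xi_{C,E}$ and $\Xi_{C,E'}$ satisfy \eqref{3.3}. By the claim and Proposition \ref{real}(b) the opened systems are equivalent to the models of these symbols. Hence there is an isomorphism $(\eins\oplus w^{(d)},w\oplus v,\phi)$ between them. This says that $(\eins,v,w\oplus\phi)$ is an isomorphism from $\tilde\Sigma_E$ to $\tilde\Sigma_{E'}$. So $\uE$ and $\uE'$ are unitarily equivalent.
\end{proof}

By \eqref{3.4} the theorem also classifies the connected liftings with prescribed defects. For example, $\uE$ is coisometric if and only if $\uC$ and all links are. If $d$, $\dim\CD_C$ and $\dim\CD_E$ are finite then all terms of $\fs$ are matrix-valued, because $\dim\CS_n\le\dim(\CN_n\oplus\CD_n)$ and $\dim\CN_{n+1}\le d\dim\CS_n$.

We can now say exactly how much $\Theta_{C,E}$ alone tells us.

\begin{cor}\label{fibre}
Let $\Theta:\CD\to\Gamma\otimes\CD_C$ be a symbol and $\Theta_0$ its restriction to $(\ker\Theta)^\perp$. Count the unitary equivalence classes of connected liftings for which $\Theta_{C,E}$ is equivalent to $\Theta$.
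\begin{itemize}
\item[(a)] If $\Theta_0$ satisfies the Szeg\H{o} condition then there is exactly one if $\Theta$ is injective, and none otherwise.
\item[(b)] If not, then there is a continuum of them.
\end{itemize}
In particular a connected lifting is determined by $\Theta_{C,E}$ among all connected liftings if and only if $\Theta_{C,E}$ satisfies the Szeg\H{o} condition.
\end{cor}

\begin{proof}
We have to count the sequences which start with $\Theta_0$ and satisfy $\sum_{n\ge1}\dim\CD_n=\dim\ker\Theta$. If $\CS_0=\{0\}$ then the sequence stops at once, which gives (a). Otherwise choose a unit vector $b\in\CS_0$ and $0<t<1$. Put $\CN_1=\C$ and $\uX_1=(tb,0,\ldots,0)$, so that $\CU_1$ contains a unit vector $a$. Let $\CD_1=\ker\Theta$, with orthonormal basis $\delta_1,\delta_2,\ldots$ (possibly finite or empty). Define $\Theta_1$ to be zero on $\CN_1$ and $\Theta_1\delta_j=2^{-j}e_1^{\otimes j}\otimes a$. This is a symbol which is injective on $\CD_1$. Put $\CN_2=\{0\}$. Different values of $t=\|\uX_1\|$ give inequivalent sequences, which proves (b). The last statement follows because $\CS_\Theta\cong\CS_{\Theta_0}\oplus\ker\Theta$.
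\end{proof}

Here is an elementary example with $d=1$ and $C=0$ on $\C$. The liftings
\begin{align}\label{3.6}
E=\begin{pmatrix}0&0&0\\ \frac12&0&t\\ 0&0&0\end{pmatrix},\qquad 0<t<\tfrac{\sqrt3}{2},
\end{align}
are connected and pairwise inequivalent. Up to equivalence all of them have the characteristic function $(\frac{\sqrt3}{2},\frac z2,0)$. The missing parameter is the first link, which has modulus $2t/\sqrt3$.

\section{Arbitrary Liftings}

In this section we include the direct summands. For any contractive lifting $\uE$ put $\CG_E=\CD_{*,\Sigma_E}$. The Julia operator of $\Sigma_E$ is a unitary system $\hat\Sigma_E$ of type $(\CD_C\oplus\CG_E,\CD_E)$ on $\CH_A$. Its symbol
\[
\hat\Theta_{C,E}:\ \CD_E\to\Gamma\otimes(\CD_C\oplus\CG_E)
\]
has $\Theta_{C,E}$ as its first component. For $\CH_C=\{0\}$ it is Popescu's characteristic function of $\uA$.

We call a characteristic sequence {\em conservative} if all $\CD_n$ are zero and all links are coisometric. By Theorem \ref{systems}(d) this is the case if and only if $\Sigma_\fs$ is unitary.

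\begin{defn}
A sequence is admissible for $\uC$ if it is conservative of type $(\CD_C\oplus\CG,\CD)$, for some Hilbert spaces $\CG$ and $\CD$, and
\begin{align}\label{4.1}
\|P_{e_0\otimes\CG}\,\Theta_0y\|<\|y\|\qquad\mbox{for all }\ 0\ne y\in\CD .
\end{align}
Two admissible sequences coincide if they are isomorphic over $(\eins\oplus g,v)$ for some unitaries $g:\CG\to\CG'$ and $v:\CD\to\CD'$.
\end{defn}

\begin{thm}\label{all}
Let $\uC$ be a row contraction. The unitary equivalence classes of all contractive liftings of $\uC$ correspond bijectively to the pairs which consist of
\begin{itemize}
\item[(a)] a coincidence class of sequences $\fs$ admissible for $\uC$,
\item[(b)] a unitary equivalence class of row unitaries $\uR$, possibly on the zero space.
\end{itemize}
The first term of $\fs$ is $\hat\Theta_{C,E}$, and $\uR$ is the largest row unitary direct summand of $\uA$.
\end{thm}

\begin{proof}
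Two liftings are unitarily equivalent if and only if the systems $\hat\Sigma_E$ and $\hat\Sigma_{E'}$ are isomorphic over some $(\eins\oplus g,v)$. Indeed, an equivalence of $\Sigma_E$ with $\Sigma_{E'}$ restricts to the defect spaces, and conversely $\Sigma_E$ is a corner of $\hat\Sigma_E$. The symbol of $\hat\Sigma_E$ satisfies \eqref{4.1}, because the operator occurring there is the restriction of $-\Sigma_E$ to its defect space.

Conversely let
\[
\begin{pmatrix}F_1&F_2&\uJ\\ G_1&G_2&\uA\end{pmatrix}:\ \CD_C\oplus\CG\oplus\CH^d\to\CD\oplus\CH
\]
be a unitary system whose symbol satisfies \eqref{4.1}, and put $\Sigma=(G_1\ \ \uA)$. Then $F_2^*$, and hence also $F_2$, strictly decreases the norm of every nonzero vector. By unitarity $(F_1\ \ \uJ)$ has dense range and $G_2$ is injective. So there are unitaries $v:\CD\to\CD_\Sigma$ and $g:\CG\to\CD_{*,\Sigma}$ with $v(F_1\ \ \uJ)=D_\Sigma$ and $G_2=D_{*,\Sigma}\,g$. Orthogonality of the columns gives $D_\Sigma(vF_2+\Sigma^*g)=0$, hence $vF_2=-\Sigma^*g$. Thus the system is isomorphic over $(\eins\oplus g,v)$ to $\hat\Sigma_E$, where $\uE$ is the lifting with $\Sigma_E=\Sigma$.

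So we have to classify the unitary systems satisfying \eqref{4.1}. In \eqref{1.2} such a system splits into a connected unitary system with the same symbol and a row unitary $\uR$. Now apply Theorem \ref{systems}. For the last assertion note that a subspace which reduces $\uA$ to a row unitary is orthogonal to the ranges of $G_1$, $G_2$ and the $J_i^*$, since the system is a contraction. It is therefore contained in the space of $\uR$.
\end{proof}

We call $\uE$ {\em completely non-unitary} if $\uR$ is absent. Recall that $\uA$ is c.n.c.\ if no vector $h\neq0$ satisfies $D_{*,A}A_\alpha^*h=0$ for all $\alpha$.

\begin{cor}\label{onefun}
A completely non-unitary lifting is determined among all such liftings by the coincidence class of $\hat\Theta_{C,E}$ if and only if $d=1$ or $\uA$ is c.n.c. In all other cases a continuum of inequivalent ones has the same function.
\end{cor}

The positive half is the theory of \cite{NF70} and \cite{Po89b}, combined with the description \eqref{3.1} of liftings.

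\begin{proof}
The input operator $\hat G$ of $\hat\Sigma_E$ satisfies $\hat G\hat G^*=D_{*,A}^2$. So $\uA$ is c.n.c.\ if and only if $\hat\Sigma_E$ is controllable, i.e., $\CN_1=\{0\}$. Since $\uX_1$ is a coisometric link this means $\CS_0=\{0\}$, and then the sequence stops. If $d=1$ then every coisometric link is unitary, so $\CU_n=\{0\}$ and $\Theta_n=0$ for $n\ge1$. In this case \eqref{2.1} is solved by $w_{n+1}=X_{n+1}'^*s_nX_{n+1}$, and again the first term determines the sequence.

If $d\ge2$ and $\CS_0\ne\{0\}$, put $\CN_n=\CS_{n-1}$ and $\Theta_n=0$ for $n\ge1$. Take $\uX_1=(t\eins,\sqrt{1-t^2}\,\eins,0,\ldots,0)$ with $0\le t\le1$, and $\uX_n=(\eins,0,\ldots,0)$ for $n\ge2$. These sequences are admissible, and $t=\|X_{1,1}\|$ is an invariant.
\end{proof}

For $2\le d<\infty$ the summand $\uR$ is a representation of the Cuntz algebra $\CO_d$ \cite{Cu77}. This algebra is not of type I, so by Glimm's theorem \cite{Gl61} even its irreducible representations cannot be classified by countably many Borel invariants. But $\uR$ is a direct sum of cyclic representations, and for these we have models.

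\begin{cor}
For $2\le d<\infty$ the states of $\CO_d$ correspond bijectively to the equivalence classes of conservative sequences of type $(\C^d,\C)$.
\end{cor}

\begin{proof}
A row unitary on $\C\xi\oplus\CH$, with $\xi$ a unit vector, is the same thing as a unitary system of type $(\C^d,\C)$ on $\CH$. The system is connected if and only if $\xi$ is cyclic for the representation. Use the GNS construction and Theorem \ref{systems}.
\end{proof}

\section{Matrix-Valued Invariants}

Let $2\le d<\infty$. Corollary \ref{onefun} shows that one particular function is not enough. In this section we show that no other finite choice of matrix-valued functions can succeed. Some rules are needed here, since any countable list of numbers can be written as the coefficients of a power series. We take two properties which $\Theta_{C,E}$ has.

Let $\fL$ be the set of unitary equivalence classes of connected liftings of $\uC$. We give it the weakest topology for which all {\em moments} $G^*f(\uA,\uA^*)G$, with $f$ a noncommutative polynomial, are norm continuous. For $|\lambda|=1$ let $\uE^\lambda$ be the {\em rotated} lifting, in which $\uA$ is replaced by $\lambda\uA$.

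Let $\CP$ be the space of formal power series in finitely many noncommuting variables with coefficients $\xi_\alpha$ in the $p\times q$ matrices, with the topology of coefficientwise convergence. Let $K$ be a closed subgroup of $U(p)\times U(q)$, acting by $\xi_\alpha\mapsto u\xi_\alpha v^*$. The numbers $p,q$ and the number of variables are arbitrary. Finite lists of series are included, by means of block diagonal matrices.

\begin{defn}
A matrix-valued invariant on a rotation invariant set $\fM\subset\fL$ is a continuous map $\Phi:\fM\to\CP/K$ which is covariant: if $\Phi(\uE)$ is the class of $(\xi_\alpha)$ then $\Phi(\uE^\lambda)$ is the class of $(\bar\lambda^{|\alpha|}\xi_\alpha)$.
\end{defn}

On the reduced liftings with $\dim\CD_C=p<\infty$ and $\dim\CD_E=q<\infty$ the function $\Theta_{C,E}$ is an injective invariant of this kind, with $K=\{\eins\}\times U(q)$. Covariance follows from \eqref{1.3}. For continuity note that by \eqref{1.8} the matrix entries of $\eins-M_\Theta M_\Theta^*$ are the moments $G^*A_\alpha^*A_\beta G$. These entries are continuous functions on the compact space of classes of $p\times q$ symbols. They separate its points, because $\Theta\Theta^*=M_\Theta M_\Theta^*-\sum_iL_iM_\Theta M_\Theta^*L_i^*$. Hence they define its topology.

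\begin{thm}\label{nogo}
Let $2\le d<\infty$ and $\CD_C\ne\{0\}$. Let $\fL_1\subset\fL$ consist of the liftings with $\dim\CD_A=\dim\CD_{*,A}=1$. Then no matrix-valued invariant on $\fL_1$ is injective. More generally, suppose that $\fL_1$ is the union of countably many relatively closed rotation invariant sets $\fM_k$, each with a matrix-valued invariant $\Phi_k:\fM_k\to\CP_k/K_k$. Then some $\Phi_k$ is not injective.
\end{thm}

The second statement allows the sizes of the matrices to jump and to be unbounded. The assumption on $\CD_C$ is needed, as otherwise $\uC$ is its only connected lifting.

\begin{proof}
Let $\Omega$ be the set of states of $\CO_d$ which are invariant under the gauge automorphisms $S_i\mapsto\lambda S_i$. It is weak$^*$ compact and convex. It is also infinite dimensional, being affinely isomorphic to the state space of the UHF algebra of type $d^\infty$ \cite{Cu77}.

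For $\omega\in\Omega$ let $\uS$ act on the GNS space $\CH_\omega$ with cyclic vector $\zeta$, and let $P$ be the projection onto $\C\zeta$. Fix a unit vector $e\in\CD_C$ and define
\begin{align}\label{5.1}
A_i=(\eins-\tfrac12P)S_i,\qquad Ge=\tfrac{\sqrt3}{2}\,\zeta,\qquad G|_{e^\perp}=0 .
\end{align}
Then $\eins-\uA\,\uA^*=\frac34P=GG^*$ and $\eins-\uA^*\uA=\frac34\uS^*P\uS$. So $(G\ \ \uA)$ is the system of a lifting $\uE_\omega$, and both defects of $\uA$ are equal to one. A subspace which contains $\zeta$ and reduces $\uA$ also reduces $S_i=(\eins+P)A_i$, so it is $\CH_\omega$. Hence $\uE_\omega\in\fL_1$. An equivalence between $\uE_\omega$ and $\uE_{\omega'}$ sends $\zeta$ to $\zeta'$. By the same formula it intertwines the $S_i$, so $\omega=\omega'$. From
\[
\langle x_0Px_1P\cdots Px_r\zeta,\zeta\rangle=\omega(x_0)\omega(x_1)\cdots\omega(x_r)\qquad(x_j\in\CO_d)
\]
we see that each moment of $\uE_\omega$ is the projection onto $\C e$ times a polynomial in finitely many values of $\omega$. Thus $\omega\mapsto\uE_\omega$ is a continuous injection of $\Omega$ into $\fL_1$. Since $\omega$ is gauge invariant, there is a unitary on $\CH_\omega$ which fixes $\zeta$ and conjugates $S_i$ to $\lambda S_i$. It shows that $\uE_\omega^\lambda$ is equivalent to $\uE_\omega$.

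Fix $\lambda$ which is not a root of unity. Suppose that $\uE_\omega\in\fM_k$ and that $(\xi_\alpha)$ represents $\Phi_k(\uE_\omega)$. By covariance there is $(u,v)\in K_k$ with
\[
u\xi_\alpha v^*=\bar\lambda^{|\alpha|}\xi_\alpha\qquad\mbox{for all }\alpha .
\]
The linear map $\xi\mapsto u\xi v^*$ on a space of matrices has only finitely many eigenvalues. Hence only finitely many lengths $|\alpha|$ occur with $\xi_\alpha\ne0$, i.e., $\Phi_k(\uE_\omega)$ is a polynomial. So $\Omega$ is the union of the countably many closed sets
\[
\Omega_{k,N}=\{\omega:\ \uE_\omega\in\fM_k\mbox{ and }\Phi_k(\uE_\omega)\mbox{ has degree at most }N\}.
\]
By Baire's theorem one of them has an interior point in $\Omega$. Shrinking simplices of $\Omega$ towards this point, we find simplices of every dimension in $\Omega_{k,N}$.

The polynomials of degree at most $N$ in $\CP_k$ form a finite dimensional space on which the compact group $K_k$ acts linearly. The invariant real polynomial functions on this space separate the orbits and form a finitely generated algebra \cite{We46}, say with $r$ generators. If $\Phi_k$ were injective, these generators would give a continuous injection of $\Omega_{k,N}$ into $\R^r$. Restricted to the boundary of a simplex of dimension $r+1$, this contradicts the Borsuk--Ulam theorem.
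\end{proof}

For $d=1$ the set $\Omega$ has only one point, and the single function $\hat\Theta_{C,E}$ classifies all completely non-unitary liftings. For $2\le d<\infty$ and finite defects, a sequence of matrices and matrix-valued functions classifies the connected liftings by Theorem \ref{main}, and by Theorem \ref{nogo} no continuous covariant construction can replace it by a finite list.

\end{document}
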